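\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\X{{\mathbb X}}
\def\eps{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sA}{\mathsf A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title[Critical matrix perpetuities]{Critical Matrix Perpetuities: Universality,\\ Free Limit and Tail Asymptotics}
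\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B20; Secondary 46L54, 60H25.}

\begin{document}

\begin{abstract}
We study the spectrum of the solution to the $N\times N$ fixed-point equation
\[
X\stackrel{d}{=}GXG^*+B
\]
at the threshold of mean-square stability, and prove that its extreme eigenvalues are universal. If $B$ has positive mean, they are of order $N^2$ and their rescaled reciprocals converge to the Bessel point process. If $B$ is centred, they are of order $N$ and the limit is a Hua--Pickrell process, with the sine process as a special case. This holds over the real and complex numbers, for general invariant ensembles and for matrices $G$ with independent entries, a nonzero mean and a variance profile.

For invariant ensembles we also prove that the empirical spectral distribution converges to the critical free perpetuity. Finally, at exact criticality and for $B\ge0$, we find the asymptotics of the expected number of eigenvalues above $t$ when $N$ and $t$ tend to infinity at any relative speed. The tail $t^{-1/2}$ of the free perpetuity and Kesten's tail $t^{-1}$ are the two ends of a single universal curve.
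\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem description and motivation}

Let $(G,B)$ be a pair of $N\times N$ random matrices with real ($\beta=1$) or complex ($\beta=2$) entries, where $B=B^*$. This paper concerns the eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ of the matrix perpetuity, that is, of the solution to
\begin{align}\label{eq:perp}
X\stackrel{d}{=}GXG^*+B,\qquad (G,B)\mbox{ and }X\mbox{ are independent.}
\end{align}
In terms of i.i.d.\ copies $(G_n,B_n)$ of $(G,B)$,
\begin{align}\label{eq:series}
X=\sum_{n\ge1}M_{n-1}B_nM_{n-1}^*,\qquad M_0=I,\quad M_n=G_1\cdots G_n.
\end{align}
For $B\ge0$ this is the stationary covariance, given the coefficients, of the Kesten recursion $x_n=G_nx_{n-1}+B_n^{1/2}\eps_n$ driven by white noise $(\eps_n)$.

Belinschi, Ko\l{}odziejek and Szpojankowski \cite{BKS} introduced the free perpetuity
\begin{align}\label{eq:free}
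\X\stackrel{d}{=}\A^{1/2}\X\A^{1/2}+\B,\qquad (\A,\B)\mbox{ and }\X\mbox{ are free,}
\end{align}
as a candidate for the limit of \eqref{eq:perp} as $N\to\infty$, with $\A$ in the role of $GG^*$. Their main results concern the critical case $\tau(\A)=1$. When $\B\neq0$ is bounded and $0<\Var(\A)<\infty$, they proved that
\begin{align}\label{eq:BKS}
\mu_\X\big((t,\infty)\big)\sim\frac{2\sqrt2}{\pi}\sqrt{\frac{\tau(\B)}{\Var(\A)}}\,t^{-1/2}
\quad\mbox{and}\quad
\mu_{|\X|}\big((t,\infty)\big)\sim\frac2\pi\sqrt{\frac{\tau(\B^2)}{\Var(\A)}}\,t^{-1}
\end{align}
for $\B\geq0$ and for $(\A,\B)\stackrel d=(\A,-\B)$, respectively.

The link with matrices was taken up in \cite{KS}; see \cite{LK} for a polynomial analogue. For orthogonally invariant models, \cite{KS} proves convergence of the expected spectral distribution to $\mu_\X$ in the subcritical case $\tau(\A)<1$. For fixed $N$ and $B\ge0$, it also proves a spectral version of Kesten's theorem \cite{Kes}, in which the tail exponent $\eta$ solves $\E[(GG^*)_{11}^\eta]=1$. If $\E[GG^*]=I$, this exponent equals $1$ for every $N$, whereas the free exponent is $1/2$. Three questions therefore remain at criticality. Does the spectrum converge to the free perpetuity? How do the two power laws fit together? What is the law of the largest eigenvalues?

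The last question has an answer in exactly solvable models. Rider and Valk\'o \cite{RV} showed that a Brownian version of \eqref{eq:series} has the inverse Wishart law. Gauti\'e, Bouchaud and Le Doussal \cite{GBL} obtained this law in a continuum limit of a matrix Kesten recursion, and related its largest eigenvalues to the Bessel process. A solvable discrete example was found in \cite{ABO}. Assiotis \cite{As18} showed that a complex Brownian version with centred noise has the Hua--Pickrell law. We prove that the point processes of these special models are universal, and we answer the first two questions as well.

\subsection{The models}
All matrices depend on $N$, and $\tr=N^{-1}\Tr$. Let $r_N$ be the spectral radius of the linear map $\cT(R)=\E[GRG^*]$. We consider two classes of models. Each comes with two constants $\sigma>0$ and $b\in\R$.

\medskip
\noindent\textbf{Model (I): invariant ensembles.} We assume that $(OGO^*,OBO^*)\stackrel d=(G,B)$ for every orthogonal ($\beta=1$) or unitary ($\beta=2$) matrix $O$. With $A=GG^*$, we assume that
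\[
\E\|A\|^4+\E\|B\|^4=O(1),\qquad \E(\tr A-1)^4=o(N^{-2}),
\]
and that $\tr q(A,B)\to\tau(q(\A,\B))$ in probability for every non-commutative polynomial $q$, where $\A,\B$ are bounded and $\A$ is non-Dirac. The dependence between $G$ and $B$ is otherwise arbitrary. Here $r_N=\E\tr A$, and we put
\[
\sigma^2=\Var(\A),\qquad b=\tau(\B).
\]

\noindent\textbf{Model (II): independent entries.} We assume that $G=K+W$, where $K$ is deterministic with $\|K\|\le\rho<1$, and that $B$ is deterministic with $\|B\|=O(1)$. The entries of $W$ are independent and centred, with
\[
s_{ij}:=\E|W_{ij}|^2\ge c/N,\qquad \E\exp(cN|W_{ij}|^2)\le2,
\]
and $\E W_{ij}^2=0$ if $\beta=2$. The numbers $\rho$ and $c>0$ do not depend on $N$. The constants $\sigma$ and $b$ are the limits in \eqref{eq:const1}. These always exist along subsequences, and we assume that they exist. By the \emph{i.i.d.\ case} we mean $G=(r_N/N)^{1/2}(g_{ij})$, where the $g_{ij}$ are copies of a fixed centred variable of variance one. Then $\sigma=1$ and $b=\lim\tr B$.

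\medskip
Throughout the paper we work in the critical window
\begin{align}\label{eq:window}
N(1-r_N)\to\gamma,\qquad \kappa:=1+\frac{\beta\gamma}{\sigma^2}>0.
\end{align}
We will see that, for large $N$, the series \eqref{eq:series} then converges and its law is the unique solution to \eqref{eq:perp}.

\subsection{Universality of the extreme eigenvalues}
Let $w_1<\dots<w_N$ have density proportional to
\begin{align}\label{eq:laguerre}
\prod_j w_j^{\kappa-1}e^{-w_j}\prod_{i<j}|w_i-w_j|^\beta,\qquad w_j>0.
\end{align}
As $N\to\infty$, the points $Nw_j$ converge in law to the Bessel point process $0<\xi_1<\xi_2<\dots$ with parameters $\beta$ and $2\kappa/\beta-1$, see \cite{RR}.

\begin{thm}\label{thm:bessel}
In models {\rm(I)} and {\rm(II)}, assume that $b>0$ and put $\theta=\beta b/\sigma^2$. Then, for every fixed $k$,
\[
\left(\frac{\theta N^2}{\lambda_1},\dots,\frac{\theta N^2}{\lambda_k}\right)\stackrel d\longrightarrow(\xi_1,\dots,\xi_k).
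\]
In particular, if $\gamma=0$, then $\P(\lambda_1\le xN^2)\to e^{-\theta/x}$ for all $x>0$.
\end{thm}

The case $b=0$ requires three more constants. We call model (I) \emph{centred} if $\E(\tr B)^4=o(N^{-2})$ and the limit below is finite, and we put
\[
b_0=\lim\E\Tr B,\qquad \varrho=\tau(\A\B)/\sigma^2,\qquad \varsigma^2=\tau(\B^2)-\varrho^2\sigma^2.
\]
The condition $\varsigma>0$ says that $\B$ is not a multiple of $\A-1$, which is the irreducibility condition of \cite{BKS}. We call model (II) centred if the corresponding limits \eqref{eq:const2} exist. In the i.i.d.\ case, $b_0=\lim\Tr B$, $\varrho=0$ and $\varsigma^2=\lim\tr B^2$. The Hua--Pickrell point process $\mathrm{HP}_{\beta,\delta}$ is recalled in Section \ref{sec:ensembles}.

\begin{thm}\label{thm:HP}
In the centred models {\rm(I)} and {\rm(II)}, assume that $\varsigma>0$. Then the point process $\{\varsigma N/(\sigma\lambda_j)\colon\lambda_j\ne0\}$ converges in distribution to $\mathrm{HP}_{\beta,\delta}$, where
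\[
\delta=\frac\beta2\left(\frac{\gamma}{\sigma^2}+i\,\frac{b_0+\varrho\gamma}{\sigma\varsigma}\right).
\]
In particular, if $\gamma=b_0=0$, the limit is the $\mathrm{Sine}_\beta$ process of intensity $1/\pi$.
\end{thm}

These theorems account for the two exponents in \eqref{eq:BKS}. The first reflects the square-root growth of the counting function at a hard edge, and the second reflects the constant density of the sine process.

\subsection{The free limit and the tails}
Let $\cN(t)=\#\{j\colon\lambda_j>t\}$.

\begin{thm}\label{thm:global}
In model {\rm(I)}, the measure $N^{-1}\sum_j\delta_{\lambda_j}$ converges weakly, in probability, to the law of the solution to \eqref{eq:free}.
\end{thm}

Weak convergence controls $\cN(t)$ only for fixed $t$. The next result covers all larger scales.

\begin{thm}\label{thm:tails}
In model {\rm(I)} or in the i.i.d.\ case, assume that $B\ge0$ and $b>0$.
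\begin{enumerate}
\item[(i)] If $t_N\to\infty$ and $t_N=o(N^2)$, then
\[
t_N^{1/2}\,\frac{\cN(t_N)}{N}\longrightarrow\frac{2\sqrt2}{\pi}\sqrt{\frac b{\sigma^2}}\qquad\mbox{in }L^1.
\]
\item[(ii)] If $r_N=1$ for all $N$, then, with $\Phi(y)=\E\#\{j\colon\xi_j<y\}$,
\[
\lim_{N,\,t\to\infty}\frac{\E\,\cN(t)}{\Phi(\theta N^2/t)}=1,
\]
with no relation imposed between $N$ and $t$. Moreover, $\Phi(y)\sim\frac2\pi\sqrt{2y/\beta}$ as $y\to\infty$, and $\Phi(y)\sim y$ as $y\to0$.
\end{enumerate}
\end{thm}

Thus the first formula in \eqref{eq:BKS} holds for the matrices themselves, with the same constant, up to the scale $N^2$. Beyond that scale $\E\,\cN(t)\sim\theta N^2/t$. This is Kesten's law, and we obtain the asymptotic value of its constant. The case $\Var(\A)=\infty$, which \cite{BKS} also treats, is not considered here.

\subsection{Two examples}
Let $\beta=1$, $d=(N+1)/2$, and let $\mathcal B'_{p,q}$ be the matrix beta prime law, with density proportional to $\det(x)^{p-d}\det(I+x)^{-p-q}$ on $x>0$. By \cite{ABO}, if $G=A^{1/2}$ and $B=A\sim\mathcal B'_{p,p+d}$, then $X\sim\mathcal B'_{p,d}$. The matrix $X(I+X)^{-1}$ has density proportional to $\det(y)^{p-d}$ on $0<y<I$, so by scaling
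\[
\P(\lambda_1\le t)=\left(\frac t{1+t}\right)^{Np}.
\]
For $p=aN/2$ with $a\ge1$ we have $r_N=1$, $b=1$ and $\sigma^2=2/a$, see \cite[Section 6.1]{BKS}. Hence $\theta=a/2$, and the exact formula agrees with Theorem \ref{thm:bessel}.

For a second example, take stochastic gradient descent for least squares, with noisy labels, step size $h$, and batches of $m$ standard Gaussian inputs $a_l\in\R^N$, where $m/N$ has a limit in $(0,\infty)$. Then $G=I-hH$ with $H=m^{-1}\sum_la_la_l^\top$, and $B=H$ up to a scalar factor. This is model (I), and $r_N=1$ at $h=2m/(m+N+1)$. Theorems \ref{thm:bessel}, \ref{thm:global} and \ref{thm:tails} describe the stationary covariance of the iterates, given the inputs, at this step size.

\subsection{Organization of the paper}
Section \ref{sec:background} collects the tools. The main one recovers the extreme eigenvalues of a large matrix from its compressions to random subspaces of fixed dimension. This principle is due to Olshanski and Vershik \cite{OV}, and it was applied to the classical ensembles in \cite{BO,As19,AN}.

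In Section \ref{sec:walk} we find the limit law of the compressions of a perpetuity by a Lindeberg-type replacement argument. For invariant models, the compressions are themselves perpetuities \cite{KS}. Diffusion limits of compressed matrix products appear in \cite{LNR}, and the singular values of a single long invariant product are studied by other methods in \cite{Ahn}. Section \ref{sec:univ} verifies the hypotheses of Section \ref{sec:walk} in both models and proves Theorems \ref{thm:bessel} and \ref{thm:HP}.

Section \ref{sec:tails} proves Theorems \ref{thm:global} and \ref{thm:tails}. There we test \eqref{eq:perp} against functions of the spectrum, in the spirit of Goldie's implicit renewal theory \cite{Gol}.

\section{Background and notation}\label{sec:background}

\subsection{Matrices}
Let $\cH_k$ be the space of real symmetric ($\beta=1$) or Hermitian ($\beta=2$) $k\times k$ matrices, with inner product $\Tr(xy)$. Its dimension is $kd_k$, where $d_k=1+\beta(k-1)/2$. For an orthonormal basis $(e_\alpha)$ of $\cH_k$ and $x\in\cH_k$,
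\begin{align}\label{eq:casimir}
\sum_\alpha e_\alpha xe_\alpha=\tfrac\beta2\Tr(x)I+\big(1-\tfrac\beta2\big)x,\qquad\mbox{so that}\qquad\sum_\alpha e_\alpha^2=d_kI.
\end{align}
For $a>0$ in $\cH_k$, the map $x\mapsto a^{1/2}xa^{1/2}$ has Jacobian $\det(a)^{d_k}$. The Jacobian of $x\mapsto x^{-1}$ is $|\det x|^{-2d_k}$.

A \emph{$k$-frame} is an $N\times k$ matrix $U$ with $U^*U=I$. For any $N\times k$ matrix $Y$ we write $R[Y]=Y^*RY$. The operator norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable, or of the operator norm of a random matrix. Constants $c,C>0$ do not depend on $N$, and all statements are for $N$ large enough. Point processes converge in the vague topology on $\R$. We put $v=2\sigma^2/\beta$, so that $\kappa=1+2\gamma/v$ and $\theta=2b/v$.

We use two standard estimates. First, if a vector $y$ has $N$ independent centred coordinates with $\|y_i\|_8\le CN^{-1/2}$, then for deterministic $Q$ and $x$,
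\begin{align}\label{eq:quad}
\|y^*Qy-\E y^*Qy\|_4\le C\|Q\|N^{-1/2},\qquad\|x^*y\|_4\le C|x|N^{-1/2},
\end{align}
see \cite[Lemma B.26]{BS}. Second, if the law of $R\in\cH_N$ is invariant under conjugation, then for all $k\le N$ and all $k$-frames $U$,
\begin{align}\label{eq:net}
\|R[U]-\tr(R)I\|_4\le C\sqrt{k/N}\,\|R\|_4 .
\end{align}
In the i.i.d.\ case, likewise, $\|(G^*G)[U]-r_NI\|_4\le C\sqrt{k/N}$. These follow by a net argument from concentration on the sphere and from Bernstein's inequality, see \cite[Sections 4.6 and 5.1]{Ver}.

\subsection{Classical ensembles and compressions}\label{sec:ensembles}
For $\kappa,\theta>0$ and $\Re\delta>-1/2$, define the inverse Wishart and Hua--Pickrell probability measures on $\cH_k$ by
\begin{align*}
\pi_k^+(\dd x)&\propto\det(x)^{1-\kappa-2d_k}\exp(-\theta\Tr x^{-1})\,1_{\{x>0\}}\,\dd x,\\
\pi_k^0(\dd x)&\propto\det(I+ix)^{-d_k-\delta}\det(I-ix)^{-d_k-\bar\delta}\,\dd x.
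\end{align*}
Complex powers of determinants are defined through the trace of the principal logarithm. If $\Xi\sim\pi_N^+$, the eigenvalues of $\theta\,\Xi^{-1}$ have the law \eqref{eq:laguerre}. If $\Xi\sim\pi^0_N$, the points $N/\lambda_j(\Xi)$ converge to a point process, which we denote by $\mathrm{HP}_{\beta,\delta}$, see \cite{BO,AN,LV}. For $\delta=0$, the substitution $\lambda_j=\cot(\alpha_j/2)$ gives the angles $\alpha_j$ of the circular $\beta$-ensemble. Thus $\mathrm{HP}_{\beta,0}$ is the sine process of intensity $1/\pi$.

If $\kappa=1$, the density \eqref{eq:laguerre} factorizes in the variables $w_1$ and $(w_j-w_1)_{j\ge2}$. Consequently $\xi_1$ is then standard exponential and independent of $(\xi_j-\xi_1)_{j\geq2}$, and every $\xi_j$ has a density.

The next lemma is a form of the Olshanski--Vershik theorem \cite{OV,AN}. We prove the version that we need.

\begin{lemma}\label{lem:OV}
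Let $X_N$ be random elements of $\cH_N$. Let $Z$ be an independent $N\times k$ matrix of i.i.d.\ standard real or complex Gaussian variables, divided by $\sqrt N$. Suppose that, for every $k$, $X_N[Z]$ converges in distribution to a law $\pi_k$. Then the point process $\{N/\lambda_j(X_N)\colon\lambda_j(X_N)\neq0\}$ converges in distribution, and its limit depends only on $(\pi_k)_{k\ge1}$.
\end{lemma}
\begin{proof}
Put $x_j=\lambda_j(X_N)/N$, $a=\sum_jx_j$ and $\nu=\sum_jx_j^2\delta_{x_j}$. Given $X_N$, the diagonal entries of $X_N[Z]$ are i.i.d., with mean $a$, variance $2\nu(\R)/\beta$ and characteristic function
\[
\varphi_{a,\nu}(h)=\prod_j\Big(1-\frac{2ihx_j}\beta\Big)^{-\beta/2}
=\exp\Big(iah-\int\frac{\frac\beta2\log(1-2ihx/\beta)+ihx}{x^2}\,\nu(\dd x)\Big).
\]
The difference of two diagonal entries is tight and has characteristic function $\E|\varphi_{a,\nu}(h)|^2$. This expectation therefore tends to $1$ as $h\to0$, uniformly in $N$. Since $|\varphi_{a,\nu}(h)|^2\le(1+4h^2\nu(\R)/\beta^2)^{-\beta/2}$, the variables $\nu(\R)$ are tight. By Chebyshev's inequality, so are the variables $a$.

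Let $\Omega$ be the space of pairs $(a,\nu)$, where $a\in\R$ and $\nu$ is a finite measure supported on $\{x\colon x^2\le\nu(\R)\}$, with the weak topology. We have shown that our pairs are tight in $\Omega$. The functions $(a,\nu)\mapsto\varphi_{a,\nu}(h)$ are bounded and continuous on $\Omega$, and this family is closed under complex conjugation. It separates points, because the Taylor coefficients of $\log\varphi_{a,\nu}$ give $a$ and all moments of $\nu$. By the Stone--Weierstrass theorem, the expectations of the products $\prod_{l\le k}\varphi_{a,\nu}(h_l)$ determine a law on $\Omega$. These expectations converge to the characteristic function of the diagonal under $\pi_k$. Hence $(a,\nu)$ converges in law, to a limit determined by $(\pi_k)$.

Finally, for $f\in C_c(\R)$ we have $\sum_jf(1/x_j)=\int x^{-2}f(1/x)\,\nu(\dd x)$, and the integrand is bounded and continuous.
\end{proof}

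\subsection{A Tauberian lemma}

\begin{lemma}\label{lem:taub}
Let $j\in\{1,2\}$, and let $\nu_N,\nu$ be measures on $(0,\infty)$, where $\nu$ has no atoms. If
\[
\int\Big(\frac{yx}{1+yx}\Big)^j\nu_N(\dd x)\to\int\Big(\frac{yx}{1+yx}\Big)^j\nu(\dd x)<\infty
\]
for all rational $y>0$, then $\nu_N\big((1,\infty)\big)\to\nu\big((1,\infty)\big)$.
\end{lemma}
\begin{proof}
Let $m_N$ and $m$ be the images on $[0,1]$ of $u^j\nu_N$ and $u^j\nu$ under $u=x/(1+x)$. The assumption says that $\int(1+(y-1)u)^{-j}m_N(\dd u)$ converges to the same integral for $m$. The case $y=1$ shows that the masses are bounded. Expanding at $y=1$, we see that each weak limit point has the moments of $m$. Thus $m_N\to m$ weakly. Now integrate $u^{-j}1_{\{u>1/2\}}$.
\end{proof}

\subsection{The constants of model (II)}
In model (II),
\[
\cT(R)=KRK^*+\diag\Big(\sum_js_{ij}R_{jj}\Big)_{i\le N}.
\]
We let $\cT$ act on all complex matrices, also when $\beta=1$. Let $E_{ii}$ denote the diagonal matrix units.

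\begin{lemma}\label{lem:PF}
There are a matrix $V\in\cH_N$ with $cI\le V\le CI$ and $\tr V=1$, a positive linear functional $\omega$ with $\omega(V)=1$, and a constant $\vartheta<1$, such that $\cT V=r_NV$ and
\begin{align}\label{eq:gap}
\|r_N^{-m}\cT^mR-\omega(R)V\|\le C\vartheta^m\|R\|\qquad\mbox{for all }R\mbox{ and }m.
\end{align}
Moreover, $\max_i\omega(E_{ii})\to0$.
\end{lemma}
\begin{proof}
By the Perron--Frobenius theorem for cones, $\cT V=r_NV$ for some $V\ge0$ with $\tr V=1$. For $\beta=1$ we take its real part. Then $r_NV\ge cI$ and $r_N\|V\|\le\rho^2\|V\|+C$. Since $r_N\to1$, this gives the bounds on $V$.

We now use Doeblin's argument. For a constant $c_1\in(0,1)$, the map $R\mapsto r_N^{-1}\cT R-c_1\tr(R)V$ is positive, and it sends $V$ to $(1-c_1)V$. So if $aV\le R\le a'V$, then $r_N^{-1}\cT R$ satisfies such inequalities for a subinterval of $[a,a']$ of length $(1-c_1)(a'-a)$. The successive intervals shrink to a point $\omega(R)$. This proves \eqref{eq:gap} for Hermitian $R$, and hence for all $R$.

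For $R\ge0$ we have $\|\cT R\|\le\rho^2\|R\|+C\tr R$ and $\tr\cT R\le C\tr R$. Thus $\|\cT^mE_{ii}\|\le\rho^{2m}+C_m/N$. The last claim follows from \eqref{eq:gap} on letting $N\to\infty$ and then $m\to\infty$.
\end{proof}

Let $\Sigma_j=\diag(Ns_{1j},\dots,Ns_{Nj})$ and $\Lambda=\diag(\omega(\Sigma_1),\dots,\omega(\Sigma_N))$. For $R,R'\in\cH_N$ define
\[
\Gamma(R,R')=2\Re\,\omega(KR'\Lambda RK^*)+\tr(\Lambda R\Lambda R'),\qquad
J=\sum_{n\ge0}\cT^n\big(B-\omega(B)V\big).
\]
By Lemma \ref{lem:PF}, $\|J\|\le C$ and $c\le\Gamma(V,V)\le C$. The constants of model (II) are
\begin{gather}
\sigma^2=\lim\Gamma(V,V),\qquad b=\lim\omega(B),\label{eq:const1}\\
b_0=\lim N\omega(B),\qquad\varrho=\lim\Gamma(V,J)/\sigma^2,\qquad\varsigma^2=\lim\Gamma(J,J)-\varrho^2\sigma^2.\label{eq:const2}
\end{gather}

\section{The multiplicative random walk and compressions of a perpetuity}\label{sec:walk}

In this section $(G,S)$ is any sequence of random pairs with $S\in\cH_N$, and $D=GG^*-I$. Let $(G_n,S_n)$ be i.i.d.\ copies of $(G,S)$ and $D_n=G_nG_n^*-I$. Starting from a $k$-frame $U_0=U$, define a Markov chain of $k$-frames by the polar decomposition
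\[
G_n^*U_{n-1}=U_nT_n,\qquad T_n=(I+D_n[U_{n-1}])^{1/2}.
\]
If $T_n$ is singular, we choose $U_n$ by a fixed measurable rule. With $L_n=T_1\cdots T_n$ we have $M_n^*U=U_nL_n^*$. Hence the partial sums $X^{(n)}=\sum_{j\le n}M_{j-1}S_jM_{j-1}^*$ satisfy
\begin{align}\label{eq:compress}
X^{(n)}[U]=\sum_{j\le n}L_{j-1}S_j[U_{j-1}]L_{j-1}^*.
\end{align}

Fix $v>0$, $\gamma>-v/2$, $v'\in\{0,v\}$ and $b'\in\R$, with $b'>0$ if $v'=0$. Put $\kappa=1+2\gamma/v$. For a $k$-frame $U$ let
\[
\eta(U)=\sup\Big|N\,\E\big(\Tr(hD[U])+\Tr(h'S[U])\big)^2-v\Tr h^2-v'\Tr h'^2\Big|,
\]
where the supremum is over $h,h'\in\cH_k$ of norm at most one. Constants in this section and the next may depend on $k$. We make two assumptions.
\begin{enumerate}
\item[(H1)] $\|N\E D+\gamma I\|+\|N\E S-b'I\|\to0$, and $\|D[u]\|_3+\|S[u]\|_3\le CN^{-1/2}$ for all unit vectors $u$.
\item[(H2)] For every $k$, $\ \lim_{m\to\infty}\limsup_{N\to\infty}\sup_U\E\,\eta(U_m)=0$.
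\end{enumerate}
By polarization, (H1) gives $\|D[U]\|_3+\|S[U]\|_3\le CN^{-1/2}$ and $\eta\le C$. So (H2) and the Markov property imply that, for each fixed $l$,
\begin{align}\label{eq:cesaro}
\sup_U\frac1N\sum_{n<lN}\E\,\eta(U_n)\to0.
\end{align}
If $v'=0$, let $\pi_k=\pi_k^+$ with $\theta=2b'/v$. If $v'=v$, let $\pi_k=\pi_k^0$ with $\delta=(\gamma+ib')/v$. This section is devoted to the following result.

\begin{thm}\label{thm:corner}
Under {\rm(H1)} and {\rm(H2)}, the limit $X=\lim_nX^{(n)}$ exists almost surely. For every $k$, the law of $X[U]$ converges weakly to $\pi_k$ as $N\to\infty$, uniformly over $k$-frames $U$.
\end{thm}

The proof rests on two lemmas. The first shows that only $O(N)$ terms of the series matter.

\begin{lemma}\label{lem:contr}
If $0<s<\min(\kappa,1)$, then $\E|M_n^*u|^{2s}\le Ce^{-cn/N}$ for all $n$ and all unit vectors $u$.
\end{lemma}
\begin{proof}
For $x\ge-1$ we have $(1+x)^s\le1+sx-\frac12s(1-s)x^2+C|x|^3$. Thus, uniformly in $u$,
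\[
\E(1+D[u])^s\le1-\frac{sv(\kappa-s)}{2N}+\frac{\eta(u)+o(1)}N.
\]
Let $(u_n)$ be the chain of $1$-frames, so that $|M_{n+1}^*u|^2=|M_n^*u|^2(1+D_{n+1}[u_n])$. By (H1),
\begin{align}\label{eq:fourth}
\E|M_n^*u|^4\le(1+C/N)^n\le C\qquad\mbox{for }n\le N.
\end{align}
Put $a_n=\E|M_n^*u|^{2s}$ and $c_0=sv(\kappa-s)/4$. By the Cauchy--Schwarz inequality and the boundedness of $\eta$,
\[
a_{n+1}\le\Big(1-\frac{c_0}N\Big)a_n+\frac CN\big(\E\,\eta(u_n)\big)^{1/2},\qquad n<N.
\]
By \eqref{eq:cesaro}, $a_N\le e^{-c_0}+o(1)$ uniformly in $u$. The claim follows from \eqref{eq:fourth}, because $\sup_ua_n$ is submultiplicative in $n$.
\end{proof}

It follows that $M_n\to0$ almost surely. It also follows that, whenever $\E\|B\|<\infty$, the series \eqref{eq:series} converges almost surely and its sum satisfies
\begin{align}\label{eq:fractional}
\E\|X\|^s<\infty.
\end{align}
Iterating \eqref{eq:perp} shows that the law of this sum is the only solution.

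The second lemma says that one step of the compressed recursion preserves $\pi_k$ up to an error of smaller order than $1/N$, whenever $\eta(U)$ is small.

\begin{lemma}\label{lem:TV}
Let $\Xi\sim\pi_k$ be independent of $(G,S)$, and let $T=(I+D[U])^{1/2}$. Uniformly in $U$, the total variation distance between the law of $T\,\Xi\,T+S[U]$ and $\pi_k$ is at most $C(\eta(U)+o(1))/N$.
\end{lemma}
\begin{proof}
Take deterministic $\sD,\sS\in\cH_k$ with $\|\sD\|+\|\sS\|\le1/2$, and put $\sA=I+\sD$. Let $p_{\sD,\sS}$ be the density of $\sA^{1/2}\Xi\sA^{1/2}+\sS$, and let $p=p_{0,0}$. Put $m=d_k+\kappa-1$. Up to the normalizing constant of $\pi_k$,
\[
p_{\sD,\sS}(x)=
\begin{cases}
\det(\sA)^m\det(x-\sS)^{-m-d_k}\exp\big(-\theta\Tr[\sA(x-\sS)^{-1}]\big)1_{\{x>\sS\}},&v'=0,\\
\det(\sA)^m\,\big|\det(\sA+i(x-\sS))^{-q}\big|^2,\quad q=d_k+\delta,&v'=v.
\end{cases}
\]
The derivatives in $(\sD,\sS)$ of order at most three are bounded in $L^1(\dd x)$. Indeed, in the first case the function is smooth across the boundary of its support. Each derivative equals $p_{\sD,\sS}$ times a polynomial in the entries of $(x-\sS)^{-1}$ with bounded coefficients, and Wishart laws have all moments. In the second case, with $R=(I+ix)^{-1}$,
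\begin{align}\label{eq:logratio}
\log(p_{\sD,\sS}/p)=m\Tr\log(I+\sD)-2\Re\big(q\Tr\log(I+R(\sD-i\sS))\big).
\end{align}
Since $\|R\|\le1$, the derivatives of this expression are bounded uniformly in $x$.

By Taylor's formula, the law of $\sA^{1/2}\Xi\sA^{1/2}+\sS$ differs from the signed measure
\[
\big(p+p^{(1)}(\sD,\sS)+p^{(2)}(\sD,\sS)\big)\dd x
\]
by at most $C(\|\sD\|+\|\sS\|)^3$ in total variation. Here $p^{(1)}$ is a linear and $p^{(2)}$ a quadratic map with values in $L^1$. The same bound holds trivially when $\|\sD\|+\|\sS\|>1/2$ and $\sA\ge0$.

Substitute $(\sD,\sS)=(D[U],S[U])$ and take expectations. The remainder is $O(N^{-3/2})$. The quantity $N\E[p^{(1)}+p^{(2)}]$ depends only on the first two moments. At a cost of $C(\eta(U)+o(1))$ in $L^1$, we may compute it as if the mixed second moments vanished and
\begin{gather*}
N\E\sD=-\gamma I,\qquad N\E\sS=b'I,\\
N\E[\sD\otimes\sD]=v\sum_\alpha e_\alpha\otimes e_\alpha,\qquad N\E[\sS\otimes\sS]=v'\sum_\alpha e_\alpha\otimes e_\alpha.
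\end{gather*}
It remains to check that the result is zero. If $\ell_1$ and $\ell_2$ are the linear and quadratic parts of $\log(p_{\sD,\sS}/p)$, then $p^{(1)}+p^{(2)}=p\,(\ell_1+\ell_2+\ell_1^2/2)$. Note that $\gamma=v(m-d_k)/2$.

Let $v'=0$. Then
\[
\ell_1=\Tr\big[\sD(m-\theta x^{-1})\big]+\Tr\big[\sS\big((m+d_k)x^{-1}-\theta x^{-2}\big)\big],
\]
and the only term of $\ell_2$ that does not contain $\sS$ is $-\frac m2\Tr\sD^2$. By \eqref{eq:casimir}, $N\E[\ell_1+\ell_2+\ell_1^2/2]$ is the trace of
\[
-\gamma(m-\theta x^{-1})+b'\big((m+d_k)x^{-1}-\theta x^{-2}\big)-\tfrac v2md_k+\tfrac v2(m-\theta x^{-1})^2.
\]
As $b'=v\theta/2$, the coefficients of $I$, $x^{-1}$ and $x^{-2}$ all vanish.

Let $v'=v$, and put $F=qR$. By \eqref{eq:logratio},
\[
\ell_1=\Tr\big[\sD(m-F-F^*)\big]+\Tr\big[i\sS(F-F^*)\big].
\]
The terms of $\ell_2$ that are quadratic in $\sD\pm i\sS$ contribute nothing, because $v-v'=0$. So $N\E[\ell_1+\ell_2+\ell_1^2/2]$ is the trace of
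\[
-\gamma(m-F-F^*)+ib'(F-F^*)-\tfrac v2md_k+\tfrac v2\big(m^2-2m(F+F^*)+4FF^*\big).
\]
From $2RR^*=R+R^*$ we get $2FF^*=\bar qF+qF^*$. The coefficient of $I$ vanishes as before. The coefficient of $F$ is $\gamma+ib'-vm+v\bar q=0$, and that of $F^*$ is its conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
Take $\Xi\sim\pi_k$ independent of everything else, and set $\Xi_n=X^{(n)}[U]+L_n\Xi L_n^*$. By \eqref{eq:compress},
\[
\Xi_{n+1}=X^{(n)}[U]+L_n\big(T_{n+1}\Xi T_{n+1}+S_{n+1}[U_n]\big)L_n^*.
\]
Condition on the first $n$ steps and apply Lemma \ref{lem:TV}. The laws of $\Xi_n$ and $\Xi_{n+1}$ are then within $C(\E\eta(U_n)+o(1))/N$ in total variation. Since $\Xi_0=\Xi$, \eqref{eq:cesaro} shows that for fixed $l$ the law of $\Xi_{lN}$ tends to $\pi_k$, uniformly in $U$.

It remains to compare $\Xi_{lN}$ with $X[U]$. For a unit vector $u$,
\[
X^{(N)}[u]=\sum_{n\le N}|M_{n-1}^*u|^2S_n[u_{n-1}].
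\]
By (H1) and \eqref{eq:fourth}, the terms have $L^2$ norm $O(N^{-1/2})$, and their conditional expectations given the past have $L^2$ norm $O(1/N)$. Martingale differences are orthogonal, so $\|X^{(N)}[u]\|_2\le C$. Next,
\[
X-X^{(lN)}=\sum_{j\ge l}M_{jN}X_j'M_{jN}^*,
\]
where $X'_j$ is a copy of $X^{(N)}$ independent of $M_{jN}$. Lemma \ref{lem:contr} gives
\[
\E\big|(X-X^{(lN)})[u]\big|^s\le Ce^{-cl},\qquad\E\|L_{lN}\|^{2s}=\E\|M_{lN}^*U\|^{2s}\le Ce^{-cl}.
\]
By polarization, $X[U]-\Xi_{lN}\to0$ in probability as $l\to\infty$, uniformly in $N$ and $U$.
\end{proof}

\section{Universality of the extreme eigenvalues}\label{sec:univ}

\subsection{Normalizing the equation}
In model (I), put $\hat G=G$, $\hat B=B$, $V=I$ and $J=0$. In model (II), put
\[
\hat G=V^{-1/2}GV^{1/2},\qquad \mathcal F(R)=V^{-1/2}(GRG^*-\cT R)V^{-1/2},\qquad\hat B=\mathcal F(J)+\omega(B)I,
\]
and note that $B-J=\omega(B)V-\cT J$. In both models, $X$ solves \eqref{eq:perp} if and only if $\hat X=V^{-1/2}(X-J)V^{-1/2}$ solves the equation with coefficients $(\hat G,\hat B)$. Let $\hat D=\hat G\hat G^*-I$. In the setting of Theorem \ref{thm:bessel}, put
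\[
S=\hat B/N,\qquad v'=0,\qquad b'=b.
\]
In the setting of Theorem \ref{thm:HP}, put
\[
S=\frac\sigma\varsigma(\hat B-\varrho\hat D),\qquad v'=v,\qquad b'=\frac\sigma\varsigma(b_0+\varrho\gamma).
\]
The perpetuity with coefficients $(\hat G,S)$ is $\hat X/N$ in the first case, and $(\sigma/\varsigma)(\hat X+\varrho I)$ in the second.

\begin{proposition}\label{prop:verify}
The pair $(\hat G,S)$ satisfies {\rm(H1)} and {\rm(H2)}.
\end{proposition}

\begin{proof}[Proof for model {\rm(I)}]
By invariance, $\E\hat D$ and $\E B$ are scalar matrices. So (H1) follows from \eqref{eq:net} and the assumptions on the traces. The traceless matrices in $\cH_N$ form an absolutely irreducible representation of dimension $Nd_N-1$. Schur's orthogonality relations give, for $R,R'\in\{\hat D,B\}$ and $H,H'\in\cH_N$,
\begin{align}\label{eq:schur}
\begin{split}
\E[\Tr(HR)\Tr(H'R')]={}&\frac{N\,\E[\tr(RR')-\tr R\tr R']}{Nd_N-1}\Big(\Tr(HH')-\frac{\Tr H\Tr H'}N\Big)\\
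&+\E[\tr R\tr R']\Tr H\Tr H'.
\end{split}
\end{align}
Take $H=UhU^*$ and $H'=Uh'U^*$, and note that $N^2/(Nd_N-1)\to2/\beta$. In the centred case, $\B-\varrho(\A-1)$ is orthogonal to $\A-1$ and has variance $\varsigma^2$. In the other case $\|S[U]\|_2=O(1/N)$. In both cases we obtain $\sup_U\eta(U)\to0$.
\end{proof}

\begin{proof}[Proof for model {\rm(II)}]
We have $\hat D=\mathcal F(V)+(r_N-1)I$. The vector $W^*x$ has independent coordinates, so \eqref{eq:quad} and polarization give
\begin{align}\label{eq:onestep}
\|x^*(GQG^*-\cT Q)x'\|_4\le C\|Q\|\,|x|\,|x'|\,N^{-1/2}
\end{align}
for deterministic $Q,x,x'$. This proves (H1).

Let $\mathcal Q$ be the family of the $O(N)$ uniformly bounded matrices
\[
V,\qquad\Sigma_j,\ E_{jj}\quad(j\le N),\qquad KR'\Lambda RK^*\quad(R,R'\in\{V,J\}).
\]
Call a frame $U$ \emph{$\eps$-balanced} if $Y=V^{-1/2}U$ satisfies $\|Q[Y]-\omega(Q)I\|\le\eps$ for all $Q\in\mathcal Q$.

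\emph{Step 1: the chain becomes balanced.} Fix $m$, and let $Q_n=\cT^{m-n}Q$. Then
\[
M_mQM_m^*-\cT^mQ=\sum_{n\le m}M_{n-1}(G_nQ_nG_n^*-\cT Q_n)M_{n-1}^*.
\]
All moments of $\|G\|$ are bounded \cite[Section 4.4]{Ver}. So \eqref{eq:onestep} gives
\[
\|(M_mQM_m^*-\cT^mQ)[Y]\|_4\le C_mN^{-1/2}.
\]
By Markov's inequality and a union bound, the largest of these errors over $Q\in\mathcal Q$ tends to $0$ in probability, uniformly in $U$. Let $(U_m,L_m)$ be the chain associated with $\hat G$, and let $Y_m=V^{-1/2}U_m$. Then $M_m^*Y=Y_mL_m^*$, and so $(M_mQM_m^*)[Y]=L_mQ[Y_m]L_m^*$. The choice $Q=V$ shows that $L_mL_m^*\to I$ in probability. By \eqref{eq:gap}, $U_m$ is $C\vartheta^m$-balanced with probability $1-o(1)$, uniformly in $U$.

\emph{Step 2: the covariance at a balanced frame.} Let $U$ be $\eps$-balanced with $\eps\le1$. Let $R,R'\in\{V,J\}$ and $\|h\|,\|h'\|\le1$. We claim that
\begin{align}\label{eq:cov}
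N\,\E\big[\Tr(h\mathcal F(R)[U])\Tr(h'\mathcal F(R')[U])\big]=\tfrac2\beta\,\Gamma(R,R')\Tr(hh')+O(\sqrt\eps)+o(1).
\end{align}
Put $H=YhY^*$, and index the entries of $W$ by $\alpha=(i,j)$. Then
\[
\Tr(h\mathcal F(R)[U])=2\Re\sum_\alpha\bar l_\alpha W_\alpha+\sum_{\alpha,\alpha'}q_{\alpha\alpha'}\big(\overline W_\alpha W_{\alpha'}-\E\overline W_\alpha W_{\alpha'}\big),
\]
where $l=HKR$ and $q_{(i,j),(i',j')}=H_{ii'}R_{j'j}$. Define $H',l',q'$ in the same way from $h',R'$. By independence, the left-hand side of \eqref{eq:cov} equals
\begin{align}\label{eq:twosums}
\frac{4N}\beta\,\Re\sum_\alpha s_\alpha\bar l_\alpha l'_\alpha+\frac{2N}\beta\sum_{\alpha,\alpha'}s_\alpha s_{\alpha'}\bar q_{\alpha\alpha'}q'_{\alpha\alpha'},
\end{align}
up to contributions of the third and fourth moments. These are bounded by
\[
CN^{-1/2}\sum_\alpha\big(|l_\alpha q'_{\alpha\alpha}|+|l'_\alpha q_{\alpha\alpha}|\big)+CN^{-1}\sum_\alpha|q_{\alpha\alpha}q'_{\alpha\alpha}|.
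\]
We have $\sum_\alpha|l_\alpha|^2\le C$ and, by Lemma \ref{lem:PF},
\[
\sum_\alpha|q_{\alpha\alpha}|^2\le CN\sum_iH_{ii}^2\le CN\max_i\|E_{ii}[Y]\|\le CN(\eps+o(1)).
\]
So these contributions are $O(\sqrt\eps)+o(1)$.

Let $y_j$ and $y'_j$ be the columns of $Y^*KR$ and $Y^*KR'$. Then $\sum_j|y_j||y_j'|\le C$, and
\begin{align*}
N\sum_\alpha s_\alpha\bar l_\alpha l'_\alpha=\sum_jy_j^*\,h\,\Sigma_j[Y]\,h'\,y_j'
&=\Tr\big(hh'\,(KR'\Lambda RK^*)[Y]\big)+O(\eps)\\
&=\omega(KR'\Lambda RK^*)\Tr(hh')+O(\eps).
\end{align*}
Similarly, since $\sum_{j,j'}|R_{j'j}R'_{j'j}|\le CN$,
\begin{align*}
N\sum_{\alpha,\alpha'}s_\alpha s_{\alpha'}\bar q_{\alpha\alpha'}q'_{\alpha\alpha'}
&=\frac1N\sum_{j,j'}R_{jj'}R'_{j'j}\Tr\big(\Sigma_j[Y]\,h'\,\Sigma_{j'}[Y]\,h\big)\\
&=\tr(\Lambda R\Lambda R')\Tr(hh')+O(\eps).
\end{align*}
Inserting both into \eqref{eq:twosums} gives \eqref{eq:cov}.

By \eqref{eq:cov}, \eqref{eq:const1} and \eqref{eq:const2}, $\eta(U)\le C\sqrt\eps+o(1)$ for $\eps$-balanced frames. Together with Step 1, this gives $\limsup_N\sup_U\E\eta(U_m)\le C\vartheta^{m/2}$, which proves (H2).
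\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorems \ref{thm:bessel} and \ref{thm:HP}]
Let $X_N=(X-J)/N$ in the first case and $X_N=(\sigma/\varsigma)(X-J+\varrho V)$ in the second. By Proposition \ref{prop:verify} and Theorem \ref{thm:corner}, the law of $(V^{-1/2}X_NV^{-1/2})[U]$ tends to $\pi_k$ uniformly in $U$. The parameters $\theta$ and $\delta$ of $\pi_k$ are those in the two theorems.

Let $Z$ be as in Lemma \ref{lem:OV}. Write $V^{1/2}Z=U(Z^*VZ)^{1/2}$, where $U$ is a frame independent of $X$. Since $\tr V=1$, we have $Z^*VZ\to I$ in probability. Thus $X_N[Z]$ converges in law to $\pi_k$ for every $k$.

In particular, the $k\times k$ corner of a matrix with law $\pi_n$, $n\ge k$, has law $\pi_k$, as is also classical. These laws are invariant under conjugation. So $\Xi[Z]$ converges to $\pi_k$ as well when $\Xi\sim\pi_N$. By Lemma \ref{lem:OV}, the point processes $\{N/\lambda_j(X_N)\}$ and $\{N/\lambda_j(\Xi)\}$ have the same limit. This limit is $\{\xi_j/\theta\}$ in the first case and $\mathrm{HP}_{\beta,\delta}$ in the second.

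By Weyl's inequality, removing $J$ and $\varrho V$ changes each $\lambda_j(X_N)/N$ by $O(1/N)$, and this does not affect the limit. Theorem \ref{thm:HP} follows. The Bessel process has infinitely many points, all of them positive. Vague convergence on $\R$ therefore implies convergence of the $k$ smallest positive points, which is Theorem \ref{thm:bessel}. Its last assertion holds because $\xi_1$ is standard exponential when $\kappa=1$.
\end{proof}

\section{The free limit and tails of the spectral distribution}\label{sec:tails}

In this section we work in model (I) or in the i.i.d.\ case. We assume that $B\ge0$, except in the proof of Theorem \ref{thm:global}.

\subsection{One step of the recursion}
From now on we write $D=G^*G-I$. In model (I) this matrix has an invariant law and the same eigenvalues as $A-I$. In both cases, for all $k\le N$ and all $k$-frames $U$,
\begin{align}\label{eq:Dbounds}
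\E D=(r_N-1)I,\qquad\|D[U]\|_4\le C\sqrt{k/N}.
\end{align}
Moreover, for $H\in\cH_N$,
\begin{align}\label{eq:var}
N\E(\Tr HD)^2=v_N\Tr H^2+\eps_N(\Tr H)^2+c_N\sum_iH_{ii}^2,
\end{align}
where $v_N\to v$, $\eps_N\to0$ and $c_N=O(1)$. In model (I) this is \eqref{eq:schur}, and $c_N=0$. In the i.i.d.\ case it is the formula for the variance of a quadratic form, with $c_N=r_N^2(\E|g_{11}|^4-1-2/\beta)$. Identity \eqref{eq:var} determines $\E[D\otimes D]$. By \eqref{eq:casimir}, for $P,Q\in\cH_N$,
\begin{align}\label{eq:QDPD}
N\E\Tr(QDPD)=\tfrac\beta2v_N\Tr P\Tr Q+\big((1-\tfrac\beta2)v_N+\eps_N\big)\Tr(PQ)+c_N\sum_iP_{ii}Q_{ii}.
\end{align}

Let the perpetuity $X$ be independent of $(G,B)$, and let $\E_X$ denote expectation given $X$. Put $\tilde X=GXG^*$ and $X^+=\tilde X+B$, so that $X^+\stackrel d=X$. For $z\in(0,1]$ define
\[
w=zN^2,\qquad P=zX(I+zX)^{-1},\qquad\psi=\psi(z)=\Tr P,\qquad Y=P^{1/2}DP^{1/2}.
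\]
Define $\tilde P,\tilde\psi$ and $P^+,\psi^+$ in the same way from $\tilde X$ and $X^+$. Note that $\cN(1/z)\le2\psi(z)$. Since $D\geq-I$, we have $I+Y\ge I-P>0$. The identity
\[
I+zX^{1/2}G^*GX^{1/2}=(I+zX)^{1/2}(I+Y)(I+zX)^{1/2}
\]
gives
\begin{gather}
\log\det(I+z\tilde X)-\log\det(I+zX)=\Tr\log(I+Y),\label{eq:id1}\\
\tilde P=GP^{1/2}(I+Y)^{-1}P^{1/2}G^*,\qquad\tilde\psi-\psi=\Tr\big[(I-P)Y(I+Y)^{-1}\big].\label{eq:id2}
\end{gather}
Differentiating along the segment $\tilde X+tB$, $0\le t\le1$, we also get
\begin{align}\label{eq:id3}
0\le\psi^+-\tilde\psi\le z\Tr B,\qquad\psi^+-\tilde\psi\ge z\Tr B-2z\|B\|\psi^+.
\end{align}

\begin{lemma}\label{lem:moments}
If $Q\ge0$ is a function of $X$, then $\E_X(\Tr QD)^4\le C(\Tr Q)^4/N^2$. Moreover,
\[
\E_X(\Tr Y^2)^2\le C\frac{\psi^4}{N^2},\qquad\E_X\Tr|Y|^3\le C\Big(\frac{1+\psi}N\Big)^{1/4}\frac{\psi^2}N.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Dbounds}, the entries of $D$ in any fixed orthonormal basis have $L^4$ norm $O(N^{-1/2})$. In an eigenbasis of $P$, with eigenvalues $p_i$, we have $\Tr Y^2=\sum_{i,j}p_ip_j|D_{ij}|^2$. The first two bounds now follow from Minkowski's inequality.

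For the third, we may assume $\psi>0$. Let the columns of $U$ be the top $k=\lceil\sqrt{N\psi}\,\rceil$ eigenvectors of $P$. The remaining eigenvalues are at most $\psi/k$, so
\[
\|Y\|\le\|D[U]\|+2\sqrt{\psi/k}\,\|D\|.
\]
By \eqref{eq:Dbounds}, $\E_X\|Y\|^2\le C((1+\psi)/N)^{1/2}$. Now use $\Tr|Y|^3\le\|Y\|\Tr Y^2$ and the Cauchy--Schwarz inequality.
\end{proof}

The next estimate holds on all scales at once. Put $\gamma_N=N(1-r_N)$.

\begin{lemma}\label{lem:apriori}
Uniformly in $z\in(0,1]$,
\begin{gather}
\E\Tr\big(Y-\log(I+Y)\big)\le z\,\E\Tr B+|\gamma_N|\,\E\psi/N,\label{eq:sumrule}\\
|c_N|\,\E\sum_iP_{ii}^2\le C(\E\psi^2+w)/N,\label{eq:deloc}\\
\E\psi^2\le C(w+\gamma_N^2).\label{eq:apriori}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:fractional}, $\log\det(I+zX)$ is integrable. It has the same mean as $\log\det(I+zX^+)$, which exceeds $\log\det(I+z\tilde X)$ by at most $z\Tr B$. So \eqref{eq:id1} gives $-\E\Tr\log(I+Y)\le z\E\Tr B$. Since $\E_X\Tr Y=-\gamma_N\psi/N$, this proves \eqref{eq:sumrule}.

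For \eqref{eq:deloc}, only the i.i.d.\ case matters. In the formula \eqref{eq:id2} for $\tilde P$, split $(I+Y)^{-1}$ into its spectral parts on $\{Y\ge-1/2\}$ and $\{Y<-1/2\}$. This gives $\tilde P\le2GPG^*+P'$, where $0\le P'\le\tilde P\le I$ and $P'$ has rank at most $4\Tr Y^2$. The function $x\mapsto zx/(1+zx)$ is operator monotone, so $P^+\le\tilde P+z\|B\|I$. Hence
\[
\sum_i(P^+_{ii})^2\le C\Big(\sum_i(GPG^*)_{ii}^2+\Tr Y^2+z^2N\Big).
\]
We have $\E_X(GPG^*)_{ii}^2\le C\psi^2/N^2$ and $z^2N\le w/N$. Since $P^+\stackrel d=P$, Lemma \ref{lem:moments} gives \eqref{eq:deloc}.

Let $m=\E\psi^2$. By \eqref{eq:QDPD} and \eqref{eq:deloc}, $N\E\Tr Y^2\ge cm-Cw$. For an upper bound we use the inequality $y-\log(1+y)\ge y^2/(2+2|y|)$ together with $\|Y\|\le\|D\|$. By \eqref{eq:sumrule} and Lemma \ref{lem:moments},
\[
(N\E\Tr Y^2)^2\le N\E\frac{\Tr Y^2}{1+\|D\|}\cdot N\E\big[(1+\|D\|)\Tr Y^2\big]\le C\big(w+|\gamma_N|\sqrt m\big)\,m.
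\]
The two bounds give $m\le C(w+|\gamma_N|\sqrt m)$, and \eqref{eq:apriori} follows.
\end{proof}

\subsection{The free limit}
\begin{proof}[Proof of Theorem \ref{thm:global}]
By uniqueness, the law of $X$ is invariant under conjugation. Using the polar decomposition of $G$, we may therefore replace $G$ by $A^{1/2}$ without changing this law.

Let $\bar X$ be the series \eqref{eq:series} with $|B_n|$ in place of $B_n$. Then $-\bar X\le X\le\bar X$. In model (I), the proof of Lemma \ref{lem:apriori} used nothing about $B$ except $B\ge0$ and $\E\|B\|\le C$, so it applies to $\bar X$. Hence
\begin{align}\label{eq:tight}
\frac1N\E\#\{j\colon|\lambda_j|>t\}\le C(t^{-1/2}+N^{-1}),\qquad t\ge1.
\end{align}

Write $X=X^{(n)}+M_nX'M_n^*$, where $X^{(n)}$ is the $n$-th partial sum of \eqref{eq:series} and $X'\stackrel d=X$. Independent invariant families are asymptotically free \cite{CS}, and $A^{1/2}$ can be approximated by polynomials in $A$ because $\|A\|$ is tight. So, for fixed $n$, the spectral distribution of $X^{(n)}$ converges in probability to the law $\mu_n$ of the corresponding free partial sum. Likewise, the spectral distribution of $M_nM_n^*$ converges to $\mu_\A^{\boxtimes n}$. Since $\tau(\A)=1$ and $\A$ is non-Dirac, \cite[Sections 3.1 and 4.2]{BKS} gives $\mu_\A^{\boxtimes n}\to\delta_0$ and $\mu_n\to\mu_\X$ weakly.

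Fix $\eps>0$. By \eqref{eq:tight} there is $t$ such that, with probability at least $1-\eps$, $X'$ is the sum of a matrix of norm at most $t$ and a matrix of rank at most $\eps N$. If $n$ is large, then with probability $1-o(1)$ the matrix $M_n$ is the sum of a matrix of norm at most $\sqrt{\eps/t}$ and a matrix of rank at most $\eps N$. On both events, $M_nX'M_n^*$ is the sum of a Hermitian matrix of norm at most $\eps$ and one of rank at most $3\eps N$. The spectral distributions of $X$ and $X^{(n)}$ are then within L\'evy distance $3\eps$. Let $N\to\infty$, then $n\to\infty$, and finally $\eps\to0$.
\end{proof}

\subsection{The free regime}
\begin{proof}[Proof of Theorem \ref{thm:tails} {\rm(i)}]
Let $\ell=N\sqrt{2b/(\sigma^2t_N)}$, so that $\ell\to\infty$ and $\ell=o(N)$. For fixed $y>0$, take $z=y/t_N$ and put
\[
\Psi(y)=\psi(z)/\ell,\qquad H(y)=\Psi(y)^2-y.
\]
We will show that $H(y)\to0$ in probability. By \eqref{eq:apriori}, $\E\Psi(y)^2\le C(y+\ell^{-2})$. Note also that $y\Psi'(y)=\ell^{-1}\Tr[P(I-P)]$ lies in $[0,\Psi(y)]$.

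Let $\Delta=\psi^+-\psi$. Because $0\le I-P\le I+Y$, we have
\[
\big|\Tr\big[(I-P)Y^j(I+Y)^{-1}\big]\big|\le\Tr|Y|^j,\qquad j=2,3.
\]
Use \eqref{eq:id2}, \eqref{eq:id3}, Lemma \ref{lem:moments} and the case $j=2$ to obtain
\begin{align}\label{eq:Delta2}
\E_X\Delta^2\le C\Big(\frac{\psi^2}N+\frac{\psi^4}{N^2}+z^2N^2\Big).
\end{align}
The case $j=3$ gives
\[
\tilde\psi-\psi=\Tr[P(I-P)D]-\Tr[P(I-P)DPD]+O(\Tr|Y|^3).
\]
Suppose that $\psi\le C\ell$, and apply $\E_X$. The first and last terms are $o(\ell^2/N)$. By \eqref{eq:QDPD}, the middle trace has mean $\sigma^2\psi\Tr[P(I-P)]/N+o(\ell^2/N)$. By \eqref{eq:Delta2}, $\E_X(\psi^+)^2\le C\ell^2$, so \eqref{eq:id3} gives
\[
\E_X(\psi^+-\tilde\psi)=zN(b+o(1))=\frac{\sigma^2\ell^2}{2N}(y+o(1)).
\]
Altogether, uniformly on $\{\psi\le C\ell\}$,
\begin{align}\label{eq:drift}
\E_X\Delta=-\frac{\sigma^2\ell^2}{2N}\big(yH'(y)+o(1)\big).
\end{align}

Choose a smooth function $\phi$ with $\phi(0)=0$, $\phi>0$ elsewhere, and $\phi=1$ outside $[-1,1]$. Let $g$ be a primitive of $x\mapsto\phi'(x^2-y)$. Since $g'$ has compact support,
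\[
|g(x+h)-g(x)-g'(x)h|\le\frac{Ch^2}{(1+|x|)^2}.
\]
Take $x=\Psi(y)$ and $h=\Delta/\ell$. By \eqref{eq:Delta2}, the right-hand side has mean $O(1/N+\ell^2/N^2)=o(\ell/N)$. By stationarity, $g(x+h)$ and $g(x)$ have the same mean. Therefore \eqref{eq:drift} yields
\[
\E\big[\phi'(H(y))H'(y)\big]\to0\qquad\mbox{for every }y>0.
\]
The variable under the expectation is the derivative of $\phi(H(y))$. It is bounded by a constant when $y$ ranges over a compact subset of $(0,\infty)$. Integrating, we get $\E\phi(H(y))-\E\phi(H(y_0))\to0$ for all $y,y_0>0$. On the other hand,
\[
\E\phi(H(y_0))\le C\,\E|H(y_0)|\le C(y_0+\ell^{-2}).
\]
Letting $y_0\to0$, we conclude that $\E\phi(H(y))\to0$. Thus $\Psi(y)\to\sqrt y$ in probability.

Let $\nu_N=\ell^{-1}\sum_{\lambda_j>0}\delta_{\lambda_j/t_N}$, and define $\nu$ by $\nu\big((x,\infty)\big)=\frac2\pi x^{-1/2}$. Then
\[
\Psi(y)=\int\frac{yx}{1+yx}\,\nu_N(\dd x),\qquad\sqrt y=\int\frac{yx}{1+yx}\,\nu(\dd x).
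\]
Apply Lemma \ref{lem:taub} along almost surely convergent subsequences. It gives $\cN(t_N)/\ell\to2/\pi$ in probability. The convergence holds in $L^1$, since $\cN(t_N)/\ell\le2\Psi(1)$ is bounded in $L^2$.
\end{proof}

\subsection{Kesten's regime}

\begin{proposition}\label{prop:kesten}
In the setting of Theorem \ref{thm:tails} {\rm(ii)}, if $t_N/N^2\to\infty$, then $\E\,\cN(t_N)\sim\theta N^2/t_N$.
\end{proposition}
\begin{proof}
It suffices to prove that
\begin{align}\label{eq:P2}
\E\Tr P^2\sim\theta w\qquad\mbox{whenever }N\to\infty\mbox{ and }w=zN^2\to0.
\end{align}
Indeed, we may then take $z=y/t_N$ and apply Lemma \ref{lem:taub} with $j=2$ to the measures $t_N(\theta N^2)^{-1}\E\sum_{\lambda_j>0}\delta_{\lambda_j/t_N}$ and $x^{-2}\dd x$. Since $\gamma_N=0$, Lemma \ref{lem:apriori} gives
\begin{align}\label{eq:small}
\E\psi^2\le Cw,\qquad|c_N|\,\E\sum_iP_{ii}^2=o(w).
\end{align}

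\emph{Upper bound.} Let $\mathcal E=\{\psi\le\sqrt N\}$. We have $y-\log(1+y)\ge\max(0,y^2/2-y^3/3)$. So \eqref{eq:sumrule} and Lemma \ref{lem:moments} give
\[
N\E[1_{\mathcal E}\Tr Y^2]\le(2b+o(1))w.
\]
Since $\psi^2\ge\Tr P^2$, \eqref{eq:QDPD} and \eqref{eq:small} show that the left-hand side is at least $v\,\E[1_{\mathcal E}\Tr P^2]-o(w)$. Outside $\mathcal E$ we have $\Tr P^2\le\psi\le\psi^2/\sqrt N$, which contributes $o(w)$. Hence $\E\Tr P^2\le(\theta+o(1))w$.

\emph{Lower bound.} Put $a=z\Tr X$, $Q=zX/(1+a)$ and $\zeta=\Tr QD$. Then $0\le Q\le P$, so that
\begin{align}\label{eq:trQ}
\Tr Q=\frac a{1+a}\le\min(1,\psi).
\end{align}
Also $1+z\Tr\tilde X=(1+a)(1+\zeta)$ and $\E\zeta=0$. The variables $\log(1+z\Tr X)$ and $\log(1+z\Tr X^+)$ have the same finite mean. Using \eqref{eq:trQ} for $X^+$, and then \eqref{eq:small}, we get
\begin{align*}
\E[\zeta-\log(1+\zeta)]&=\E\log\frac{1+z\Tr X^+}{1+z\Tr\tilde X}\ge\E\frac{z\Tr B}{1+z\Tr X^+}\\
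&\ge z\,\E[(1-\psi^+)\Tr B]=(b+o(1))\frac wN.
\end{align*}
Since $1+\zeta\ge1/(1+a)$, we have
\[
\zeta-\log(1+\zeta)\le\tfrac12\zeta^2+C|\zeta|^3+1_{\{\zeta<-1/2\}}1_{\{a>1\}}\log(1+a).
\]
By Lemma \ref{lem:moments} and \eqref{eq:trQ}, $\E|\zeta|^3\le CwN^{-3/2}$, and the probability of $\{\zeta<-1/2\}$ given $X$ is $O(N^{-2})$. For $x\ge1$, apply \eqref{eq:trQ} and \eqref{eq:apriori} with $z/x$ in place of $z$ to get
\[
\P(a>x)\le\P\big(\psi(z/x)>1/2\big)\le Cw/x.
\]
Thus $\E[1_{\{a>1\}}\log(1+a)]\le Cw$. It follows that $N\E\zeta^2\ge(2b-o(1))w$. Finally, by \eqref{eq:var}, \eqref{eq:small} and $0\le Q\le P$,
\[
N\E\zeta^2\le v\,\E\Tr P^2+o(w).
\]
This proves \eqref{eq:P2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails} {\rm(ii)}]
Here $\kappa=1$. By passing to subsequences, it is enough to consider $t_N\to\infty$ such that $y_N=\theta N^2/t_N$ has a limit $y\in[0,\infty]$.

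Let $0<y<\infty$. Each $\xi_j$ has a density, so Theorem \ref{thm:bessel} shows that $\cN(t_N)$ converges in law to $\#\{j\colon\xi_j<y\}$. By \eqref{eq:apriori}, $\cN(t_N)$ is bounded in $L^2$. Hence $\Phi$ is finite, positive and continuous on $(0,\infty)$, and $\E\,\cN(t_N)\sim\Phi(y_N)$.

If $y=\infty$, part (i) gives $\E\,\cN(t_N)\sim\frac2\pi\sqrt{2y_N/\beta}$. If $y=0$, Proposition \ref{prop:kesten} gives $\E\,\cN(t_N)\sim y_N$. It remains to show that $\Phi$ has the same asymptotics. Let $y_k$ tend to $0$ or to $\infty$. By the previous paragraph, we can choose an increasing sequence $(N_k)$ such that $N_k^2/y_k\to\infty$ and, in dimension $N_k$,
\[
\E\,\cN(\theta N_k^2/y_k)\sim\Phi(y_k).
\]
Applying the two asymptotic formulas along this sequence completes the proof.
\end{proof}

\end{document}
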